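\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\check{H}}

\title{Trapped photon region in the phase space of\\ general stationary black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study trapped photons outside a stationary black hole with a non-degenerate spherical horizon, assuming neither field equations nor integrability of the geodesic flow. In four dimensions, the trapped photons always enclose the horizon and form a subset of phase space of dimension at least five. If this subset is a connected submanifold, it is five-dimensional and has the cohomology groups of $SO(3)$. If the spacetime is moreover axisymmetric, it is diffeomorphic to $SO(3)\times\R^2$. All but the last statement extend to higher dimensions. We also determine this subset for every Kerr--Newman and Kerr--Sen black hole, including the extremal ones, where it can be $\Sph^1\times\R^4$.
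\end{abstract}

\section{Introduction}

The simplest example of light trapping is the photon sphere $\{r=3M\}$ of the Schwarzschild spacetime of mass $M>0$. More generally, a photon in the domain of outer communication (DOC) $(\M,g)$ of a stationary spacetime is \emph{trapped} if its projection to the orbit space of the stationary Killing field is relatively compact \cite{CJ}. Once the black hole rotates, the trapped photons need not fill a hypersurface, and it is more convenient to record them in phase space. We therefore consider
\[
\tilde P:=\{(\gamma(0),\dot\gamma(0))\mid \gamma \text{ a trapped, inextendible, future-directed null geodesic}\}\subset T\M .
\]

For sub-extremal Kerr spacetime, $\tilde P$ is a five-dimensional submanifold with topology $SO(3)\times\R^2$. This follows from work of Dyatlov \cite{Dy}, which also covers small stationary perturbations, and was proved directly by Cederbaum and Jahns \cite{CJ}. Cederbaum and Mosani \cite{CM} extended it to sub-extremal Kerr--Newman and Kerr--Sen spacetimes. Smoothness and normal hyperbolicity of the trapped set are known for sub-extremal Kerr--de Sitter \cite{PV} and five-dimensional Myers--Perry spacetimes \cite{Pe}; see also \cite{Hi,Gu,FGW} for recent work on Kerr and Kerr--Newman. These results concern explicit metrics with separable geodesic equations, or metrics close to them. For general metrics, the closest result we know is due to Cunha and Herdeiro \cite{CH}. They use a winding number to show that a four-dimensional, asymptotically flat, stationary, axisymmetric and circular black hole with a non-extremal spherical horizon has a light ring for each sense of rotation. A light ring accounts for only a three-dimensional subset of $\tilde P$.

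Here we show that the dimension and topology found in \cite{Dy,CJ,CM} are dictated by the behaviour of light near the horizon and near infinity. We work with \emph{stationary exteriors} (Definition~\ref{def}), which model the region between a non-degenerate Killing horizon with spherical sections and either an asymptotically flat end or a cosmological horizon. Let $V_d$ denote the unit tangent bundle of $\Sph^d$, so that $V_2=SO(3)$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $(\M,g)$ be a stationary exterior of dimension $d+2\geq4$. Then $\tilde P\approx X\times\R^2$ for a compact set $X$, and the following hold.
\begin{enumerate}
\item[(i)] The \v{C}ech cohomology group $\cH^{2d-1}(X)$ has a direct summand $\Z$. The set $\tilde P$ is non-empty and has covering dimension at least $2d+1$.
\item[(ii)] Every path joining the two ends of $\M$ meets a trapped null geodesic.
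\item[(iii)] If $\tilde P$ is a submanifold of $T\M$, then some component $X_0$ of $X$ is a closed orientable $(2d-1)$-manifold with the same integral cohomology groups as $V_d$.
\item[(iv)] If in addition $d=2$ and $(\M,g)$ is axisymmetric, then $X_0$ is diffeomorphic to $SO(3)$.
\end{enumerate}
In particular, in any four-dimensional axisymmetric stationary exterior, if $\tilde P$ is a connected submanifold, then it is five-dimensional and diffeomorphic to $SO(3)\times\R^2$.
\end{theorem}

Cohomology has integer coefficients throughout. Submanifolds are embedded, without boundary, and of class $C^k$ for some $1\le k\le\infty$, and diffeomorphisms are of the same class. The submanifold hypothesis in (iii) does not hold automatically (see \S\ref{sec:dist}). We verify it for a class of metrics with two free functions, and this extends the main theorem of \cite{CM} to the full black hole range of parameters.

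\begin{theorem}\label{KNKS}
In the DOC of every Kerr--Newman or Kerr--Sen black hole with mass $M$ and rotation parameter $a\ge0$, the set $\tilde P$ is a smooth five-dimensional submanifold. It is diffeomorphic to
\begin{enumerate}
\item[(a)] $SO(3)\times\R^2$ in the sub-extremal cases, and for extremal Kerr--Newman with $a<M/2$;
\item[(b)] $\Sph^1\times\R^4$ for extremal Kerr--Newman with $a\geq M/2$, and for extremal Kerr--Sen.
\end{enumerate}
\end{theorem}

The sub-extremal cases are those of \cite{CM}. The value $a=M/2$ is already known to be critical for the equatorial photon orbits of extremal Kerr--Newman \cite{KO}.

The proof of Theorem~\ref{main} uses isolating blocks, as developed by Conley, Easton and Churchill \cite{Ea,CE,Ch}, and the action of the cohomology of an invariant set on its Conley index, an idea of Floer \cite{Fl}. We prove what we need from this theory. The standard facts of algebraic topology that we use can be found in \cite{Sp}.

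\section{The setup and the null geodesic flow}

Let $d\ge2$, let $I\subset\R$ be an open interval, and put $\mathcal S:=I\times\Sph^d$ and $\M:=\R\times\mathcal S$. We write $t$ and $r$ for the coordinates on $\R$ and $I$.

\begin{definition}\label{def}
Let $g$ be a smooth Lorentzian metric on $\M$. We call $(\M,g)$ a \emph{stationary exterior} if there are $r_1<r_2$ in $I$ such that:
\begin{enumerate}
\item[(H1)] $\partial_t$ is a Killing field and the level sets of $t$ are spacelike. We let $t$ increase to the future.
\item[(H2)] The hypersurfaces $\{r=r_1\}$ and $\{r=r_2\}$ are timelike, and each can be reached from the other by a future-directed causal curve.
\item[(H3)] Every null vector $k\neq0$ with $dr(k)=0$ satisfies $\nabla^2r(k,k)<0$ if $r\le r_1$, and $\nabla^2r(k,k)>0$ if $r\geq r_2$.
\end{enumerate}
For $d=2$, we call it \emph{axisymmetric} if the rotations of $\Sph^2$ about a fixed axis are isometries of $g$.
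\end{definition}

We do not require $\partial_t$ to be timelike, so ergoregions are allowed. The causal curves in (H2) exist in a DOC by its definition. The remaining conditions in (H2) and (H3) follow from the usual boundary conditions.

\begin{proposition}\label{ends}
Suppose that an end of $\M$ is of one of the following types.
\begin{enumerate}
\item[(a)] It is the outer end and is asymptotically flat: in coordinates $(t,x)$ with $r=|x|\to\infty$, the metric is Minkowskian up to $o(1)$, and $\partial g=o(1/r)$.
\item[(b)] The metric and $\partial_t$ extend smoothly to a Killing horizon $\mathscr H$ with constant surface gravity $\kappa\neq0$, whose Killing field $\xi$ commutes with $\partial_t$. With $\mu:=-g(\xi,\xi)$, the end is covered by a collar $\{0\le\mu\le\epsilon\}$ that is compact modulo the flow of $\partial_t$, and for $0<\mu\le\epsilon$, $r$ is a function of $\mu$ with non-zero derivative.
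\end{enumerate}
Then, sufficiently far out in this end, the level sets of $r$ are timelike and the corresponding inequality in {\rm(H3)} holds.
\end{proposition}

\begin{proof}
In case (a), $g(\nabla r,\nabla r)=1+o(1)$. A null vector with $dt(k)=1$ and $dr(k)=0$ satisfies $\nabla^2r(k,k)=(1+o(1))/r$.

In case (b), we have $\nabla_\xi\xi=\kappa\xi$ and $\nabla\mu=2\kappa\xi\neq0$ on $\mathscr H$. Hence $\nabla\mu=2\kappa\xi+\mu Z$ for a smooth $\partial_t$-invariant vector field $Z$. From $\xi(\mu)=0$ we get $g(Z,\xi)=2\kappa$. Therefore $g(\nabla\mu,\nabla\mu)=4\kappa^2\mu+O(\mu^2)$, which is positive for small $\mu>0$. If $d\mu(k)=0$, the Killing equation gives
\[
\nabla^2\mu(k,k)=\mu\,g(\nabla_kZ,k).
\]
On $\mathscr H$, the only null vectors in $\ker d\mu$ are the multiples of $\xi$, and
\[
g(\nabla_\xi Z,\xi)=-g(Z,\nabla_\xi\xi)=-2\kappa^2<0 .
\]
By compactness, $g(\nabla_kZ,k)<0$ for all null $k\in\ker d\mu$ once $\mu$ is small. Finally, $\nabla^2r(k,k)=\frac{dr}{d\mu}\nabla^2\mu(k,k)$, and $dr/d\mu$ is positive at an inner end and negative at an outer end.
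\end{proof}

From now until the end of \S\ref{sec:top}, $(\M,g)$ is a stationary exterior. Let $\mathcal B$ be the set of null vectors with $dt(k)=1$, modulo time translations. It is an $\Sph^d$-bundle $\pi:\mathcal B\to\mathcal S$, and the null geodesics, parametrised by $t$, define a smooth local flow $\varphi_s$ on it. Let $X\subset\mathcal B$ be the union of the relatively compact orbits. The functions $t$ and $\log dt(k)$ identify the bundle of future null vectors with $\mathcal B\times\R^2$, and $\tilde P$ with $X\times\R^2$. If $\tilde P$ is a submanifold, then so is $X$, being a regular level set of these two functions on $\tilde P$.

Let $N$, $\beta$ and $h$ be the lapse, shift and induced metric of the level sets of $t$. The elements of $\mathcal B$ are the vectors $k=\partial_t-\beta+Nn$ with $|n|_h=1$. Sending $k$ to the ray through $h(n,\cdot)$ identifies $\mathcal B$ with the bundle of rays in $T^*\mathcal S$. The derivative of $r$ along the flow is $\dot r=dr(Nn-\beta)$. On each fibre it is an affine function of $n$, with its maximum and minimum at the rays $dr$ and $-dr$. Over $\{r=r_i\}$ it takes both signs, by (H2).

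Put $\Omega:=[r_1,r_2]\times\Sph^d$ and $B:=\pi^{-1}(\Omega)$. Since $\mathcal S\approx\R^{d+1}\setminus\{0\}$ is parallelisable,
\[
B\approx[r_1,r_2]\times\Sph^d\times\Sph^d
\]
is a compact, simply connected $(2d+1)$-manifold with two boundary components. Define
\[
B_1^\pm:=\{r=r_1,\ \pm\dot r\le0\},\qquad B_2^\pm:=\{r=r_2,\ \pm\dot r\geq0\},\qquad B^\pm:=B_1^\pm\cup B_2^\pm .
\]
Each $B_i^\pm$ is a bundle of closed discs over $\Sph^d$, centred at one of the sections $dr$, $-dr$. Finally, let
\[
A^\pm:=\{z\in B\mid \varphi_{\pm s}(z)\in B\text{ for all }s\geq0\},\qquad U^\pm:=B\setminus A^\pm .
\]
The next lemma collects the standard properties of an isolating block \cite{CE,Ch}.

\begin{lemma}\label{block}
\begin{enumerate}
\item[(a)] The sets $A^\pm$ are compact, and $X=A^+\cap A^-$ lies in the interior of $B$.
\item[(b)] $U^\pm$ is the disjoint union of two open subsets $U^\pm_1$, $U^\pm_2$ of $B$, and the flow deformation retracts $U_i^\pm$ onto $B_i^\pm$. In particular, each $U_i^\pm$ is path connected.
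\item[(c)] The restriction $\cH^*(A^+)\to\cH^*(X)$ is an isomorphism of rings.
\end{enumerate}
\end{lemma}

\begin{proof}
Wherever $\dot r=0$, we have $\ddot r=\nabla^2r(k,k)$.

(a) The sets $A^\pm$ are closed because $B$ is, and clearly $A^+\cap A^-\subset X$. The closure of an orbit in $X$ is compact and invariant. At a minimum of $r$ on this closure, $\dot r=0$ and $\ddot r\geq0$, so $r>r_1$ by (H3). Likewise, the maximum is less than $r_2$.

(b) By (H3), the forward orbit of a point of $B^+$ leaves $B$ at once. The forward orbit of any other point of $B$ stays in $B$ for a positive time. So for $z\in U^+$, the first time $\tau(z)\ge0$ at which the orbit meets $B^+$ is also its exit time from $B$. The function $\tau$ is lower semicontinuous because $B^+$ is closed. It is upper semicontinuous because the orbit lies outside the closed set $B$ just after time $\tau(z)$. Hence $(z,s)\mapsto\varphi_{s\tau(z)}(z)$, $s\in[0,1]$, is a deformation retraction of $U^+$ onto $B^+$. Let $U_i^+$ be the set of points that it carries to $B_i^+$. For $U^-$, reverse the flow.

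(c) The compact sets $\varphi_s(A^+)$, $s\geq0$, decrease, and their intersection is $X$. The map $\varphi_s:A^+\to A^+$ is a homeomorphism onto its image and is homotopic to the identity. So each inclusion $\varphi_s(A^+)\subset A^+$ induces an isomorphism in cohomology. The claim follows from the continuity of \v{C}ech cohomology.
\end{proof}

\section{Geometry}\label{sec:geo}

We first estimate the size of $X$. The set $U_i^+\cap U_j^-$ consists of the photons that enter $\Omega$ at $r_j$ and leave it at $r_i$. We show that all four types occur, and that a loop passing through them links $X$.

\begin{lemma}\label{cross}
The set $U_i^+\cap U_j^-$ is non-empty for all $i,j\in\{1,2\}$.
\end{lemma}

\begin{proof}
For $i=j$, take a point with $r=r_i$ and $\dot r=0$.

Let $i\neq j$. By (H2) there are future-directed causal curves from $\{r=r_j\}$ to $\{r=r_i\}$. Let $T$ be the infimum of the increase of $t$ along them. Each such curve has a sub-arc of the same kind in $\R\times\Omega$. By stationarity, we may thus choose a minimising sequence in $\R\times\Omega$ starting at $t=0$. Parametrised by $t$, these curves are uniformly Lipschitz, since $\Omega$ is compact. By the limit curve theorem \cite{Mi}, a subsequence converges to a causal curve $\gamma$ in $\R\times\Omega$ that realises $T$. Let $p_0$ and $p_1$ be its endpoints.

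If $p_1$ lay in the open set $I^+(p_0)$, so would a translate of $p_1$ with smaller $t$, contradicting the definition of $T$. A causal curve whose endpoints are not chronologically related is a null geodesic up to parametrisation \cite{Mi}. By minimality, $\gamma$ meets $\R\times\partial\Omega$ only at its endpoints. Its tangent at an interior point therefore lies in $U_i^+\cap U_j^-$.
\end{proof}

Let $u^\pm\in H^1(B,U^\pm)$ be the coboundary of the class in $H^0(U^\pm)$ that equals $0$ on $U_1^\pm$ and $1$ on $U_2^\pm$. The sets $U^\pm$ are open and their union is $B\setminus X$, so we may define
\[
\omega:=u^+\smile u^-\in H^2(B,B\setminus X).
\]

\begin{proposition}\label{link}
The class $\omega$ takes the value $1$ on some element of $H_2(B,B\setminus X)$.
\end{proposition}

\begin{proof}
We construct a map $\Gamma$ from the square $Q=[1,2]^2$ to $B$. By Lemma~\ref{cross}, we can send the corner $(i,j)$ into $U_i^+\cap U_j^-$. By Lemma~\ref{block}(b), we can extend $\Gamma$ to $\partial Q$ so that
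\[
\Gamma(\{i\}\times[1,2])\subset U_i^+,\qquad \Gamma([1,2]\times\{j\})\subset U_j^- .
\]
Since $B$ is simply connected, $\Gamma$ extends to $Q$. By naturality of the coboundary, $\Gamma^*u^+$ and $\Gamma^*u^-$ are the pull-backs of a generator of $H^1([1,2],\{1,2\})$ under the two projections of $Q$. Their product $\Gamma^*\omega$ generates $H^2(Q,\partial Q)$. Hence $\omega(\Gamma_*[Q])=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By Proposition~\ref{link}, $H_2(B,B\setminus X)$ maps onto $\Z$, so it has a direct summand $\Z$. The set $X$ is compact and lies in the interior of the orientable $(2d+1)$-manifold $B$. Alexander--Poincar\'e duality \cite[\S6.2]{Sp} gives $H_2(B,B\setminus X)\cong\cH^{2d-1}(X)$, which is the first claim. It follows that $\cH^{2d+1}(X\times Q,X\times\partial Q)\neq0$. The \v{C}ech cohomology of a compact pair vanishes above its covering dimension. So $X\times Q\subset X\times\R^2$ has dimension at least $2d+1$.
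\end{proof}

To locate $X$, we compare its cohomology with that of $V_d$. The bundle $V_d\to\Sph^d$ has Euler number $1+(-1)^d$. By the Gysin sequence, the non-zero cohomology groups of $V_d$ are
\begin{equation}\label{stiefel}
H^0=H^{2d-1}=\Z,\qquad
\begin{cases}H^d=\Z_2 & (d\text{ even}),\\ H^{d-1}=H^d=\Z & (d\text{ odd}),\end{cases}
\end{equation}
and $H^d(V_d)$ is generated by the pull-back of a generator of $H^d(\Sph^d)$. Let $\alpha\in H^d(B)$ be the pull-back of the same generator under $B\to\Omega\to\Sph^d$.

\begin{lemma}\label{index}
For all $j$, $H^{j+1}(B,U^+)\cong H^j(V_d)$. Moreover, $u^+$ generates $H^1(B,U^+)\cong\Z$, and $\alpha\smile u^+$ generates $H^{d+1}(B,U^+)\neq0$.
\end{lemma}

\begin{proof}
Write $B=[r_1,r_2]\times W$, where $W\to\Sph^d$ is the bundle of rays in $\R\,dr\oplus T^*\Sph^d$. The space $W$ arises from $V_d\times[-1,1]$ by collapsing the two ends fibrewise onto the sections $s_\pm=\pm dr$. Consider the maps of pairs
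\begin{align*}
(B,U^+)&\longleftarrow\bigl(B,(\{r_1\}\times s_-)\cup(\{r_2\}\times s_+)\bigr)\\
&\longrightarrow(W,s_-\cup s_+)\longleftarrow\bigl(V_d\times[-1,1],V_d\times\{\pm1\}\bigr).
\end{align*}
The first two induce isomorphisms in cohomology by Lemma~\ref{block}(b) and the five lemma. The third does so by excision. All three commute with the projections to $\Sph^d$ and respect the two components of the subspaces. Thus $u^+$ corresponds to the pull-back of a generator of $H^1([-1,1],\{\pm1\})$, and $\alpha$ to the pull-back of a generator of $H^d(V_d)$. The K\"unneth formula completes the proof.
\end{proof}

For a compact set $Y\subset B$, the ring $\cH^*(Y)$ is the direct limit of $H^*(O)$ over the open neighbourhoods $O$ of $Y$. It acts on $H^*(B,B\setminus Y)\cong H^*(O,O\setminus Y)$ by the cup product. By Lemma~\ref{block}(c), each $\zeta\in\cH^j(X)$ has a unique extension $\bar\zeta\in\cH^j(A^+)$. We may therefore define
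\[
\Theta:\cH^j(X)\to H^{j+1}(B,U^+),\qquad\Theta(\zeta):=\bar\zeta\smile u^+ .
\]
Representing the extensions on a neighbourhood of $A^+$ and using associativity of the cup product, we obtain
\begin{equation}\label{theta}
\Theta(\alpha|_X)=\alpha\smile u^+,\qquad
\Theta(\zeta\smile\zeta')=\bar\zeta\smile\Theta(\zeta'),\qquad
\Theta(\zeta)\smile u^-=\zeta\smile\omega .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Time translates of trapped geodesics are trapped. It thus suffices to show that every path in $\Omega$ joining the two boundary spheres meets the compact set $\pi(X)$. If one does not, there is a smooth embedded arc $\sigma\subset\Omega\setminus\pi(X)$ that joins these spheres and meets $\partial\Omega$ transversally, at its endpoints only. The Thom class of $\sigma$ takes the value $\pm1$ on $\{r_1\}\times\Sph^d$, so it gives a generator of $H^d(\Omega)$. This generator vanishes on $\Omega\setminus\sigma$. Hence $\alpha|_X=0$, and \eqref{theta} gives $\alpha\smile u^+=0$. This contradicts Lemma~\ref{index}.
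\end{proof}

\section{Topology}\label{sec:top}

We now assume that $\tilde P$ is a submanifold. Then $X$ is a finite disjoint union of closed connected manifolds $X_i$, possibly of different dimensions, each invariant under the flow.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
\emph{Step 1: choice of the component.} Let $\chi_i\in H^0(X)$ be the indicator function of $X_i$. The classes $\bar\chi_i$ act on $H^1(B,U^+)=\Z u^+$ as orthogonal idempotents whose sum is the identity. So exactly one of them, say $\bar\chi_0$, acts as the identity. By \eqref{theta},
\begin{equation}\label{local}
\Theta(\zeta)=\Theta(\zeta\smile\chi_0)\quad\text{for all }\zeta,\qquad\omega=\chi_0\smile\omega .
\end{equation}
In particular, $\omega$ lies in the summand $H^2(B,B\setminus X_0)$ of $H^2(B,B\setminus X)=\bigoplus_iH^2(B,B\setminus X_i)$.

\emph{Step 2: $X_0$ has codimension two.} Let $q$ be its codimension and $\Z_o$ the orientation system of its normal bundle. The Thom isomorphism reads
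\begin{equation}\label{thom}
H^j(B,B\setminus X_0)\cong H^{j-q}(X_0;\Z_o).
\end{equation}
Since $\omega\neq0$, we have $q\le2$. If $q=0$, then $X_0$ is open and closed in $B$ and misses $\partial B$, which is impossible.

Suppose $q=1$. As $B$ is simply connected, $B\setminus X_0$ has two components. By Lemma~\ref{cross}, an orbit disjoint from $X$ joins the two components of $\partial B$. So one component $O$ of $B\setminus X_0$ misses $\partial B$. Orbits cannot cross the invariant set $X_0$, so every orbit starting in $O$ stays in $O$. Then $\overline O$ is a connected subset of $X$ that meets $X_0$ but is not contained in it, a contradiction. Hence $q=2$.

\emph{Step 3: cohomology of $X_0$.} By \eqref{thom}, $H^0(X_0;\Z_o)\neq0$. So the normal bundle is orientable, and therefore $X_0$ is orientable. The class $\omega$ is an integer multiple of a Thom class, and by Proposition~\ref{link} this integer is $\pm1$. Thus $\zeta\mapsto\zeta\smile\omega$ is injective on $H^*(X_0)$. By the last identity in \eqref{theta}, so is
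\[
\Theta:H^j(X_0)\longrightarrow H^{j+1}(B,U^+)\cong H^j(V_d).
\]
For $j=d$ this map is also onto, because $\Theta(\alpha|_{X_0})=\alpha\smile u^+$ by \eqref{theta} and \eqref{local}. For $j=0$ and $j=2d-1$, both groups are $\Z$. By \eqref{stiefel}, the only other non-zero target is $H^{d-1}(V_d)=\Z$ for odd $d$. In that case $H^{d-1}(X_0)$ is a subgroup of $\Z$. By Poincar\'e duality it has the same rank as $H^d(X_0)\cong\Z$, so it is infinite cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
The rotations define a circle action on $\mathcal B$. It commutes with the flow and hence preserves $X$ and its component $X_0$. A non-trivial rotation fixes exactly the rays $\pm dr$ over the two poles, and these form four disjoint copies of the open interval $I$.

The fixed point set of a circle action on a closed manifold is a closed submanifold whose components have even codimension, as one sees by linearising the action at a fixed point. Since $\dim X_0=3$, each component of the fixed point set in $X_0$ is a closed manifold of positive dimension. No such manifold embeds in an interval. So the action on $X_0$ is free.

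It follows that $X_0$ is a principal circle bundle over a closed connected orientable surface $\Sigma$. By (iii), $H^1(X_0)=0$ and $H^2(X_0)=\Z_2$. In the Gysin sequence $H^1(\Sigma)$ injects into $H^1(X_0)$, so $\Sigma$ is a sphere. The same sequence then gives $H^2(X_0)\cong\Z/\varepsilon\Z$, where $\varepsilon$ is the Euler number. Thus $\varepsilon=\pm2$. Principal circle bundles over $\Sph^2$ are classified by their Euler number, so $X_0$ is diffeomorphic to $V_2=SO(3)$.
\end{proof}

\section{Kerr--Newman and Kerr--Sen spacetimes}\label{sec:KN}

We turn to the family of metrics considered in \cite{CM}. Let $a\geq0$, let $K$ and $f$ be smooth functions of $r\in(r_H,\infty)$, and put $S:=\sin\theta$, $C:=\cos\theta$, $\rho^2:=K+a^2C^2$ and $\Delta:=K-2f+a^2$. On $\M=\R\times(r_H,\infty)\times\Sph^2$, let
\[
g=-\frac{\Delta}{\rho^2}\bigl(dt-aS^2d\phi\bigr)^2+\frac{S^2}{\rho^2}\bigl((K+a^2)d\phi-a\,dt\bigr)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2 ,
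\]
time-oriented by $(K+a^2)\partial_t+a\partial_\phi$. We assume:
\begin{enumerate}
\item[(K1)] $\Delta>0$ and $dK/dr>0$. As $r\to r_H$, $\Delta\to0$ and $K\to K_H>0$. As $r\to\infty$, $K\to\infty$ and $\Delta/K\to1$.
\item[(K2)] The function $\psi:=\sqrt\Delta$, regarded as a function of $K$, satisfies $\psi_{KK}<0$.
\end{enumerate}
Then $\psi_K$ is positive and decreasing, so $c:=\lim_{K\to K_H}\psi_K$ exists in $(0,\infty]$.

\begin{proposition}\label{family}
Under {\rm(K1)} and {\rm(K2)}, $\tilde P$ is a smooth five-dimensional submanifold of $T\M$. It is diffeomorphic to $SO(3)\times\R^2$ if $a<cK_H$, and to $\Sph^1\times\R^4$ if $a\geq cK_H$.
\end{proposition}

As in \cite{Dy,PV}, we write the trapped set as a graph. We describe directions in the principal frame, as is done for shadows in \cite{GPL,PO}. The axis then needs no separate treatment.

\begin{proof}
We identify $T\M$ with $T^*\M$. Write a covector as $p=-E\,dt+p_r\,dr+\eta$ with $\eta\in T_y^*\Sph^2$, and put
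\[
L:=\eta(\partial_\phi),\qquad\nu:=\eta-aES^2d\phi,\qquad w:=(K+a^2)E-aL=\rho^2E-a\,\nu(\partial_\phi).
\]
These are smooth across the axis, since $S^2d\phi$ is. With $|\cdot|$ the norm of the round metric,
\[
\rho^2g^{-1}(p,p)=\Delta p_r^2-w^2/\Delta+|\nu|^2 .
\]
A null covector is future-directed exactly when $w>0$. So the future null covectors are smoothly parametrised by $(t,K,y,p_r,\nu)$ with $(p_r,\nu)\neq0$.

\emph{Step 1: trapped photons have constant $r$.} Up to parametrisation, null geodesics are integral curves of the Hamiltonian $\frac12\rho^2g^{-1}(p,p)$. Along these curves $E$, $L$ and $|\nu|$ are constant, and
\begin{equation}\label{radial}
\dot r^2=R(r),\qquad\ddot r=\tfrac12\,\frac{dR}{dr},\qquad R:=G\cdot(w+|\nu|\psi),\qquad G:=w-|\nu|\psi .
\end{equation}
For a trapped photon, $(r,y,p_r,\eta)$ stays in a compact set, so the parameter ranges over $\R$. Let $[r',r'']$ be the closure of the range of $r$. Then $R$ vanishes at both endpoints, since otherwise $r$ would pass that endpoint at a finite parameter value. On $[r',r'']$ we have $w\geq0$ and $G\geq0$, and so $G$ also vanishes at both endpoints.

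Suppose $r'<r''$. If $|\nu|>0$, then $G$ is strictly convex in $K$ by (K2), hence negative between the endpoints. If $|\nu|=0$, then $w=G$ is affine in $K$, hence identically zero. Both are impossible, so $r$ is constant.

\emph{Step 2: $\tilde P$ is a graph.} By Step 1 and \eqref{radial}, a future null covector is trapped if and only if $p_r=0$ and $dR/dr=0$. If $p_r=0$, then $\nu\neq0$ and $w=|\nu|\psi$, and $dR/dr$ is a positive multiple of $G_K=E-|\nu|\psi_K$. Put $\lambda:=\nu(\partial_\phi)/|\nu|\in[-1,1]$. Since $\rho^2E=|\nu|(\psi+a\lambda)$, the set $\tilde P$ is given by
\begin{equation}\label{F}
p_r=0,\qquad F:=\psi+a\lambda-(K+a^2C^2)\,\psi_K=0 .
\end{equation}
For fixed $(y,\nu)$ we have $\partial_KF=-\rho^2\psi_{KK}>0$. So \eqref{F} defines a smooth submanifold of codimension two in the seven-dimensional bundle of future null covectors.

As $K\to\infty$, concavity and (K1) give
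\[
\psi_K\le\frac{2}{K}\bigl(\psi(K)-\psi(K/2)\bigr)=\bigl(2-\sqrt2+o(1)\bigr)K^{-1/2},
\]
and hence $F\to\infty$. As $K\to K_H$, we have $F\to a\lambda-c(K_H+a^2C^2)$. Thus $F$ has a zero in $K$, necessarily unique, if and only if $(y,\nu/|\nu|)$ belongs to
\[
\mathcal O:=\{a\lambda<c\,(K_H+a^2C^2)\}\subset V_2 .
\]
By the implicit function theorem, $(y,\nu/|\nu|,t,\log|\nu|)$ is a diffeomorphism from $\tilde P$ onto $\mathcal O\times\R^2$.

\emph{Step 3: the set $\mathcal O$.} If $a<cK_H$, then $\mathcal O=V_2=SO(3)$. Let $a\geq cK_H$. Regard $y$ and $\nu$ as orthogonal unit vectors in $\R^3$. The third row of the matrix with columns $y,\nu,y\times\nu$ is $(C,\nu_3,\lambda)$, and taking this row defines a principal circle bundle $SO(3)\to\Sph^2$. The set $\mathcal O$ is the preimage of $\Sph^2\setminus D$, where $D:=\{a\lambda\geq c(K_H+a^2C^2)\}$ lies in the hemisphere $\{\lambda>0\}$. In the coordinates $(C,\nu_3)$ on this hemisphere,
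\[
D=\bigl\{C^2+\nu_3^2+c^2a^{-2}(K_H+a^2C^2)^2\le1\bigr\},
\]
which is a point or a closed convex disc. Hence $\Sph^2\setminus D$ is diffeomorphic to $\R^2$, the bundle over it is trivial, and $\mathcal O\approx\Sph^1\times\R^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KNKS}]
Let $e$ be the charge parameter. Both families have $K=r(r+b)$ and $\Delta=(r-m)^2-\delta$, where
\[
\begin{array}{llll}
\text{Kerr--Newman:}&b=0,&m=M,&\delta=M^2-a^2-e^2,\\[2pt]
\text{Kerr--Sen:}&b=e^2/M,&m=M-b/2,&\delta=m^2-a^2 .
\end{array}
\]
The black holes are those with $m>0$ and $\delta\geq0$. They are extremal when $\delta=0$, and their DOC is $r>r_H=m+\sqrt\delta$. Condition (K1) is immediate. Moreover,
\[
\psi_K=\frac1{2r+b}\Bigl(1-\frac{\delta}{(r-m)^2}\Bigr)^{-1/2}.
\]
Both factors are positive, the first has negative derivative, and the second is non-increasing. This proves (K2).

If $\delta>0$, then $c=\infty$. If $\delta=0$, then $cK_H=m(m+b)/(2m+b)$. For Kerr--Newman this equals $M/2$. For Kerr--Sen it is less than $m=a$. The theorem now follows from Proposition~\ref{family}.
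\end{proof}

\section{Technical distinctions from the separable case}\label{sec:dist}

The arguments of \cite{CJ,CM} describe the trapped photons through the Carter constant, compute a fundamental group, and appeal to the classification of three-manifolds. In Theorem~\ref{main}, the only null geodesics we construct are the fastest ones between the two ends. The topology then comes from Proposition~\ref{link}, which makes $\omega$ a Thom class with no hyperbolicity assumption on the flow near $X$. The proof of part (i) uses only that $\Omega$ is compact and simply connected with two boundary components, so it also applies to such exteriors with non-spherical horizons.

The convexity condition (H3) cannot be dropped. The extremal black holes in Theorem~\ref{KNKS}(b) are axisymmetric and satisfy (H1) and (H2). Their set $\tilde P$ is a connected five-dimensional submanifold, yet it is not homeomorphic to $SO(3)\times\R^2$. Indeed, at $p_r=0$ the sign of $\ddot r$ is that of $F$, so the metrics of \S\ref{sec:KN} satisfy (H3) exactly when $a<cK_H$.

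In a general stationary exterior, $\tilde P$ need not be a submanifold, and it need not be connected. Consider $g=-dt^2+dr^2+\varpi(r)^2g_{\Sph^d}$, with $\varpi'<0$ for $r\le r_1$ and $\varpi'>0$ for $r\geq r_2$. This is a stationary exterior, and its null geodesics satisfy $\dot r^2=1-\ell^2/\varpi^2$ with $\ell$ constant. If $\varpi$ has a strict local maximum, then $X$ has interior points and so is not a submanifold without boundary. If the only critical points of $\varpi$ are one minimum and one inflection point, then $X$ consists of two copies of $V_d$.

Finally, without axisymmetry our method determines the cohomology groups of $X_0$ but not its fundamental group. We do not know whether $X_0$ must be diffeomorphic to $SO(3)$ in every four-dimensional stationary exterior.

\end{document}
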